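# Canonical and classical co-normal derivatives for elliptic systems on Lipschitz domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second order systems with Hölder–Lipschitz coefficients are considered on interior and exterior Lipschitz domains. A short proof is given of Mikhailov's theorem that the canonical co-normal derivative is the continuous extension of the classical one and agrees with it when both exist. The underlying regularity and density theorems are proved for their full ranges of indices. For $C^1$ functions the agreement is obtained without ellipticity, for merely continuous leading coefficients, and for right hand sides in the endpoint space $\widetilde H^{-1/2}(\Omega)$.

**Keywords.** Elliptic systems; Lipschitz domains; Non-smooth coefficients; Solution regularity; Co-normal derivatives.

## 1 Introduction

The gradient of a function $u\in H^s(\Omega)$, $\frac12<s<\frac32$, need not have a boundary trace. The classical co-normal derivative $T_c^+u$ associated with a second order operator $A$ may therefore be meaningless. The first Green identity supplies a substitute once $Au$ has been extended to a distribution supported in $\overline\Omega$. On the space $H^{s,t}(\Omega;A)$ of functions for which $Au$ has an extension in $\widetilde H^t(\Omega)$, $t\ge-\frac12$, that extension is unique. The substitute is then called the *canonical* co-normal derivative $T^+u$.

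This notion was developed by Mikhailov for smooth coefficients in [12] and for non-smooth ones in [13], after the case $s=1$ had been treated in [5, 6, 11]. For endpoint results concerning the Laplacian see [2]. The main result of [12, 13] has two parts.

* **Coincidence.** $T^+u=T_c^+u$ if $u\in H^r(\Omega)$ with $r>\frac32$, or if $u\in C^1(\overline\Omega)\cap H^{1,t}(\Omega;A)$ with $t>-\frac12$. See [12, Corollary 3.14, Theorem 3.16] and [13, Corollaries 6.11, 6.14].
* **Density.** For elliptic $A$, smooth functions are dense in $H^{s,t}(\Omega;A)$, $s\in\mathbb R$, $-\frac12\le t<\frac12$. Hence $T^+$ is the continuous extension of $T_c^+$. See [12, Theorem 3.12] and [13, Theorem 6.9].

In [13], density and the $C^1$ case are derived from the regularity Theorems 4.3 and 4.4 of that paper. Their proof uses commutator estimates for Bessel potentials, treats five regions of indices, and is repeated at infinity with additional Hölder estimates. The $C^1$ case also requires an exhaustion of $\Omega$ by Lipschitz subdomains, with uniform estimates in the intervening layers. Uniqueness of the extension is obtained in [12] from the blow-up rate of the norm of the trace operator.

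Here all these results are proved by means of two elementary observations.

1. As $\rho\to0$, each Hölder norm of $e(\rho x)$ tends to the supremum norm of $e$. So a perturbation of constant coefficients has to be small only in the supremum norm. One Neumann series then serves for all indices, at finite points and at infinity.
2. A test function cut down to a boundary layer of width $\varepsilon$ keeps its trace and tends weakly to zero in $H^{1/2}$. This gives both the uniqueness of the extension and the $C^1$ case, without regularity theory.

Both have precedents. Freezing coefficients is classical, and Holst, Maxwell and Tsogtgerel [8] combine it with rescaling estimates for operators with Sobolev coefficients. Below the cut-off is made before the dilation, so that no such estimates are needed. Boundary layers are familiar from the theory of divergence-measure fields [3], where the analogous coincidence for continuous fields is known [4, Section 7]. The uniqueness statement expresses the vanishing of a capacity, cf. [1, 7]. The passage from regularity to density is the duality argument of Lions and Magenes [10] and Grisvard [6, Lemma 1.5.3.9], as adapted in [12, 13].

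Section 2 lists the four classical facts that are quoted and proves two boundary lemmas. Section 3 describes the coefficients, Section 4 deals with regularity, and Section 5 proves the main result. No statement from [12, 13] is used.

## 2 Sobolev spaces and traces

### 2.1 Notations

Let $\Omega\subset\mathbb R^n$ be an interior or exterior Lipschitz domain with compact boundary, $\nu$ its outward unit normal and $\mathbf 1$ its characteristic function. Functions take values in $\mathbb C^m$, repeated indices are summed, and all pairings are bilinear. We write $\mathcal D=C^\infty_{\rm comp}(\mathbb R^n)$ and $H^r=H^r(\mathbb R^n)$, with norm $\|\cdot\|_r$. Their restrictions to $\Omega$ form $\mathcal D(\overline\Omega)$ and $H^r(\Omega)$. The space $\widetilde H^r(\Omega)$ is the closure of $\mathcal D(\Omega)$ in $H^r$, so that
$$
\langle g,V\rangle=0\quad\text{if } g\in\widetilde H^r(\Omega),\ V\in H^{-r},\ V|_\Omega=0. \tag{2.1}
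$$

The norm of $W^\mu_\infty=W^\mu_\infty(\mathbb R^n)$, $\mu\ge0$, is the sum of the $L_\infty$ norms of the derivatives of order at most $\lfloor\mu\rfloor$. For non-integer $\mu$, the $(\mu-\lfloor\mu\rfloor)$-Hölder seminorms of the derivatives of order $\lfloor\mu\rfloor$ are added.

We use the following classical facts, which already enter the definitions of $A$ and $T^+$.

* **(P1)** For all real $r$, $\widetilde H^r(\Omega)=\{g\in H^r:\operatorname{supp}g\subset\overline\Omega\}$ [11, Theorem 3.29].
* **(P2)** For $|r|<\frac12$, multiplication by $\mathbf 1$ extends from $\mathcal D$ to a bounded operator on $H^r$ [15, 17].
* **(P3)** For $\frac12<r<\frac32$, the trace operator $\gamma:H^r\to H^{r-1/2}(\partial\Omega)$ is bounded and onto [9].
* **(P4)** If $\mu>|r|$, or if $\mu=|r|$ is an integer, then $\|gV\|_r\le C_{\mu,r}\|g\|_{W^\mu_\infty}\|V\|_r$. See [16, Section 2.8.2]; the integer case follows from the Leibniz rule and duality.

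For $\psi$ given on $\partial\Omega$, let $\gamma^*\psi$ be the distribution $\phi\mapsto\langle\psi,\gamma\phi\rangle_{\partial\Omega}$. By (P3), $\gamma^*$ is injective on $H^{-\sigma}(\partial\Omega)$ for $0<\sigma<1$.

### 2.2 Boundary layers and extension by zero

Call an open set $\omega$ a *chart* if, in suitable Cartesian coordinates, $\Omega\cap\omega=\{x\in\omega:x_n>\zeta(x')\}$ with $\zeta$ Lipschitz on $\mathbb R^{n-1}$. Finitely many charts cover $\partial\Omega$. Fix a scalar function $\theta\in\mathcal D(\mathbb R)$ equal to $1$ near $0$. For $\phi\in\mathcal D(\omega)$ put
$$
\phi_\varepsilon(x)=\theta\Big(\frac{x_n-\zeta(x')}{\varepsilon}\Big)\phi(x). \tag{2.2}
$$
This Lipschitz function equals $\phi$ near $\partial\Omega$.

**LEMMA 2.1.** *(i) $\phi_\varepsilon\to0$ weakly in $H^{1/2}$ as $\varepsilon\to0$.*

*(ii) If $g\in H^{-1/2}$ and $\operatorname{supp}g\subset\partial\Omega$, then $g=0$.*

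*Proof.* The support of $\phi_\varepsilon$ has measure $O(\varepsilon)$, so $\|\phi_\varepsilon\|_0=O(\varepsilon^{1/2})$ and $\|\phi_\varepsilon\|_1=O(\varepsilon^{-1/2})$. Hence $\|\phi_\varepsilon\|_{1/2}^2\le\|\phi_\varepsilon\|_0\|\phi_\varepsilon\|_1$ is bounded while $\phi_\varepsilon\to0$ in $L_2$. This gives (i). In (ii), $\langle g,\phi\rangle=\langle g,\phi_\varepsilon\rangle\to0$, so $g$ vanishes in every chart. ∎

Thus a distribution in $\Omega$ has at most one extension in $\widetilde H^{-1/2}(\Omega)$. If $V\in H^r$, $|r|<\frac12$, the extension of $V|_\Omega$ is $\mathbf 1V\in\widetilde H^r(\Omega)$. In particular, $\mathbf 1V$ depends only on $V|_\Omega$.

**LEMMA 2.2.** *Let $V\in H^r$, $\frac12<r<\frac32$. Then*
$$
\mathbf 1\,\partial_iV-\partial_i(\mathbf 1V)=\gamma^*(\nu_i\,\gamma V). \tag{2.3}
$$
*If $\gamma V=0$, then $\mathbf 1V\in\widetilde H^r(\Omega)$.*

*Proof.* For $V\in\mathcal D$, (2.3) is the divergence theorem. By (P2) and (P3), each term depends continuously on $V\in H^r$ as a distribution, so (2.3) holds in general. If $\gamma V=0$, then $\mathbf 1V\in L_2$ has gradient $\mathbf 1\nabla V\in H^{r-1}$. Therefore $\mathbf 1V\in H^r$, and (P1) applies. ∎

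## 3 PDE systems with non-smooth coefficients

For $m\times m$ matrix functions $a_{ij},b_j,c$ on $\mathbb R^n$, set
$$
A=D[a]+B,\qquad D[a]u=-\partial_i(a_{ij}\partial_ju),\qquad Bu=b_j\partial_ju+cu .
$$
Let $M_r=W_\infty^{|r|}$ for integer $r$ and $M_r=\bigcup_{\mu>|r|}W^\mu_\infty$ otherwise. These classes decrease as $|r|$ grows, and by (P4) the elements of $M_r$ are multipliers in $H^r$.

**DEFINITION 3.1.** Let $\beta(s)$ and $\kappa(s)$ be the points of $[s-2,s-1]$ and $[s-2,s]$, respectively, that are nearest to $0$. The number $s$ is *admissible* if $a\in M_{s-1}$, $b\in M_{\beta(s)}$ and $c\in M_{\kappa(s)}$.

The restrictions of such coefficients to $\Omega$ form exactly the class $\mathcal C_+^{s-1}(\overline\Omega)$ of [13]. For admissible $s$ the operator $A:H^s\to H^{s-2}$ is bounded. It is local, so it also acts from $H^s(\Omega)$ to $H^{s-2}(\Omega)$.

**LEMMA 3.2.** *The admissible numbers form an interval. If it contains $\frac32$, it contains some larger numbers. If $p\le q\le p+1$ and $p,q$ are admissible, then $B:H^p\to H^{q-2}$ is bounded.*

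*Proof.* The first claim holds because $|s-1|$, $|\beta(s)|$ and $|\kappa(s)|$ are convex in $s$. The second follows from the definition of $M_{1/2}$, since $\beta=\kappa=0$ on $[1,2]$.

The point $r$ of $[q-2,p-1]=[p-2,p-1]\cap[q-2,q-1]$ nearest to $0$ is $\beta(p)$ or $\beta(q)$. Hence $b\in M_r$, and $H^{p-1}\subset H^r\subset H^{q-2}$. The same argument with the interval $[q-2,p]$ applies to $c$. ∎

The transpose of $A$ is $A'=D[a']+B'$, where $a'_{ij}=a_{ji}^\top$ and $B'v=-\partial_j(b_j^\top v)+c^\top v$. The formal adjoint is $A^*v=\overline{A'\bar v}$. We call $s$ *admissible for $A'$ and $A^*$* if $2-s$ is admissible. Such numbers form an interval and satisfy $a'\in M_{s-1}$. By transposition, the last claim of Lemma 3.2 holds for $B'$ as well.

Let $y$ be a point of the compact space $\mathbb R^n\cup\{\infty\}$. The operator $A$ is *elliptic at $y$*, in the sense of Petrovsky, if $a$ has a limit $a(y)$ at $y$ and $\det(a_{ij}(y)\xi_i\xi_j)\ne0$ for all real $\xi\neq0$. Then $A'$ is elliptic at $y$ too. Strong ellipticity, assumed in [12], implies this condition.

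## 4 Solution regularity at finite points and at infinity

**LEMMA 4.1.** *Let $a^0$ be constant with $D[a^0]$ elliptic, let $p\le q$, and let $\mu$ satisfy the condition of (P4) for $r=p-1$ and $r=q-1$. There is $\delta>0$ such that, whenever $e\in W^\mu_\infty$ and $\|e\|_{L_\infty}<\delta$,*
$$
w\in H^p,\quad D[a^0+e]w\in H^{q-2}\quad\Longrightarrow\quad w\in H^q .
$$

*Proof.* Let $L$ be the Fourier multiplier whose symbol is that of $D[a^0]$ for $|\xi|\ge1$ and the identity matrix for $|\xi|<1$. By ellipticity, $L:H^r\to H^{r-2}$ is an isomorphism for every $r$. By (P4) and the Neumann series, there is $\delta>0$ such that
$$
L+D[e]:H^r\to H^{r-2}\ \text{ is bijective for } r=p,q\ \text{ whenever }\|e\|_{W^\mu_\infty}<\delta .
$$

Suppose first that $\|e\|_{W^\mu_\infty}<\delta$. The symbol of $L-D[a^0]$ is bounded and has compact support, so $(L+D[e])w\in H^{q-2}$. Surjectivity for $r=q$ gives $w_1\in H^q$ with the same image as $w$. Injectivity for $r=p$ gives $w=w_1$.

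Now suppose only that $\|e\|_{L_\infty}<\delta$, and write $g_\rho(x)=g(\rho x)$. This dilation preserves the term $\|e\|_{L_\infty}$ of the norm $\|e\|_{W^\mu_\infty}$ and multiplies each other term by a positive power of $\rho$. So $\|e_\rho\|_{W^\mu_\infty}<\delta$ for small $\rho>0$. Dilations map each $H^r$ onto itself, and
$$
D[a^0+e_\rho]w_\rho=\rho^2\big(D[a^0+e]w\big)_\rho\in H^{q-2}.
$$
By the first case $w_\rho\in H^q$, and hence $w\in H^q$. ∎

We say that $u\in H^r$ *at* $y\in\mathbb R^n\cup\{\infty\}$ if $u$ agrees with an element of $H^r$ in a neighbourhood of $y$. Neighbourhoods of $\infty$ contain the exterior of a ball. By a *cut-off* we mean a smooth function with values in $[0,1]$ that is constant near $\infty$.

**THEOREM 4.2.** *Let $p\le q$ be admissible and let $A$ be elliptic at $y\in\mathbb R^n\cup\{\infty\}$. If $u\in H^p$ at $y$ and $Au\in H^{q-2}$ at $y$, then $u\in H^q$ at $y$. The same holds for $A'$ and $A^*$ when $p,q$ are admissible for them.*

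*Proof.* By locality we may assume $u\in H^p$. By subdividing $[p,q]$ we may assume $q\le p+1$. Lemma 3.2 then shows that $D[a]u=Au-Bu\in H^{q-2}$ at $y$.

Since $a\in M_{p-1}\cap M_{q-1}$, we have $a\in W^\mu_\infty$ for some $\mu$ allowed in Lemma 4.1. Take $\delta$ from that lemma, with $a^0=a(y)$. Choose a neighbourhood of $y$ in which $|a-a^0|\le\delta/2$ and $D[a]u$ agrees with an element of $H^{q-2}$. Take cut-offs $\eta,\chi$ supported in it, with $\eta=1$ near $y$ and $\chi=1$ near $\operatorname{supp}\eta$. Then $e=\chi(a-a^0)$ meets the conditions of Lemma 4.1, and
$$
D[a^0+e](\eta u)=D[a](\eta u)=\eta D[a]u-(\partial_i\eta)\,a_{ij}\partial_ju-\partial_i\big((\partial_j\eta)\,a_{ij}u\big).
$$
The first term on the right is in $H^{q-2}$. So is the second, because $a\in M_{p-1}$ and $H^{p-1}\subset H^{q-2}$. So is the third, because $u\in H^{q-1}$ and $a\in M_{q-1}$. Lemma 4.1 gives $\eta u\in H^q$.

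The proof for $A'$ is identical, and complex conjugation gives the result for $A^*$. ∎

**REMARK 4.3.** If $u\in H^q$ at every point of a compact set $K\subset\mathbb R^n\cup\{\infty\}$, a finite partition of unity by cut-offs shows that $u$ agrees near $K$ with one element of $H^q$.

Put $p=s_1$ and $q=s_2+2$. Applied at every point of an open set, Theorem 4.2 gives $u\in H^{s_2+2}_{\rm loc}$ there, which is [13, Theorem 4.3]. Local assumptions on the coefficients suffice, since only their values near $y$ matter. Applied on the closure in $\mathbb R^n\cup\{\infty\}$ of a possibly unbounded open set $\Omega'$, it gives $u\in H^{s_2+2}(\Omega')$, which is [13, Theorem 4.4].

## 5 Co-normal derivatives

### 5.1 Generalized and canonical co-normal derivatives

For $u\in H^s(\Omega)$, let $U\in H^s$ denote any extension of $u$, and put $F_i=a_{ij}\partial_jU$. Let $s\in(\frac12,\frac32)$ be admissible. Then $F_i\in H^{s-1}$ and $BU\in H^{\min(s-1,0)}$, so we can define
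$$
\check Au=-\partial_i(\mathbf 1F_i)+\mathbf 1BU. \tag{5.1}
$$
By (P1), (P2) and Lemma 2.1, $\check Au$ does not depend on $U$, equals $Au$ in $\Omega$, and defines a bounded operator $\check A:H^s(\Omega)\to\widetilde H^{s-2}(\Omega)$. This is the aggregate operator of [12, 13], written as in [14].

**THEOREM 5.1.** *Let $s\in(\frac12,\frac32)$ be admissible, $u\in H^s(\Omega)$, $\tilde f\in\widetilde H^{s-2}(\Omega)$ and $\tilde f|_\Omega=Au$. There is a unique $T^+(\tilde f,u)\in H^{s-3/2}(\partial\Omega)$ satisfying the first Green identity*
$$
\langle T^+(\tilde f,u),\gamma V\rangle_{\partial\Omega}=\langle\check Au-\tilde f,V\rangle\qquad\forall\,V\in H^{2-s}. \tag{5.2}
$$
*Its norm is at most $C(\|u\|_{H^s(\Omega)}+\|\tilde f\|_{s-2})$.*

*Proof.* We argue as in [11, Lemma 4.3]. The distribution $g=\check Au-\tilde f\in\widetilde H^{s-2}(\Omega)$ vanishes in $\Omega$. If $\gamma V=0$, then $\mathbf 1V\in\widetilde H^{2-s}(\Omega)$ by Lemma 2.2. Two applications of (2.1) give
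$$
\langle g,V\rangle=\langle g,\mathbf 1V\rangle+\langle g,V-\mathbf 1V\rangle=0 .
$$
Hence $g$ factors uniquely through the surjection $\gamma:H^{2-s}\to H^{3/2-s}(\partial\Omega)$. The estimate follows from the open mapping theorem. ∎

Substituting $V=\gamma_{-1}w$ in (5.2), for any right inverse $\gamma_{-1}$ of $\gamma$, shows that $T^+(\tilde f,u)$ is the generalized co-normal derivative of [12, 13].

**DEFINITION 5.2.** Let $s$ be admissible and $t\ge-\frac12$. The space $H^{s,t}(\Omega;A)$ consists of those $u\in H^s(\Omega)$ for which $Au$ has an extension $\tilde Au\in\widetilde H^t(\Omega)$. This extension is unique by Lemma 2.1, and the norm of $u$ is $(\|u\|_{H^s(\Omega)}^2+\|\tilde Au\|_t^2)^{1/2}$. For $\frac12<s<\frac32$, the *canonical co-normal derivative* is $T^+u=T^+(\tilde Au,u)$.

By Theorem 5.1, the operator $T^+:H^{s,-1/2}(\Omega;A)\to H^{s-3/2}(\partial\Omega)$ is linear and continuous. It is characterized by
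$$
\gamma^*T^+u=\check Au-\tilde Au. \tag{5.3}
$$
In particular, $T^+u$ is independent of $s$ and is determined by $u$ near $\partial\Omega$.

### 5.2 Comparison with the classical co-normal derivative

The classical co-normal derivative is $T_c^+u=\nu_i\,a_{ij}\,(\partial_ju)|_{\partial\Omega}$, where the boundary values are traces or pointwise limits.

**THEOREM 5.3 (coincidence).**

*(i) Let $\frac32$ be admissible and $u\in H^r(\Omega)$, $r>\frac32$. Then $u\in H^{s,-1/2}(\Omega;A)$ for every admissible $s\in(\frac12,\frac32)$, in particular for $s=1$, and $T^+u=T_c^+u\in L_2(\partial\Omega)$.*

*(ii) Let $a,b,c$ be bounded, $a\in C(\overline\Omega)$ and $u\in C^1(\overline\Omega)\cap H^{1,-1/2}(\Omega;A)$. Then $T^+u=T_c^+u\in L_\infty(\partial\Omega)$.*

*Proof.* (i) By Lemma 3.2 we may decrease $r$ so that it is admissible and $\frac32<r<2$. Take $U\in H^r$. Then $F_i\in H^{r-1}$ and $AU\in H^{r-2}$, so $\tilde Au=\mathbf 1AU$. By (5.1) and (2.3),
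$$
\check Au-\tilde Au=\mathbf 1\,\partial_iF_i-\partial_i(\mathbf 1F_i)=\gamma^*(\nu_i\,\gamma F_i).
$$
The equality $\gamma F_i=a_{ij}\gamma\partial_jU$ holds for $U\in\mathcal D$, when $F_i$ is continuous, and extends to $U\in H^r$ by density. Now compare with (5.3).

(ii) Let $\omega$ be a chart and $\phi\in\mathcal D(\omega)$. The function $\phi_\varepsilon$ from (2.2) lies in $H^1$ and has the same trace as $\phi$. So (5.2) with $s=1$ gives
$$
\langle T^+u,\gamma\phi\rangle_{\partial\Omega}=\int_\Omega F_i\cdot\partial_i\phi_\varepsilon\,dx+\langle\mathbf 1BU-\tilde Au,\phi_\varepsilon\rangle .
$$
The last term tends to $0$ by Lemma 2.1(i). Put $N=(-\nabla\zeta,1)$ and substitute $x_n=\zeta(x')+\varepsilon z$. The integral becomes
$$
\int_{\mathbb R^{n-1}}\int_0^\infty\theta'(z)\,N_i(x')\,(F_i\cdot\phi)\big(x',\zeta(x')+\varepsilon z\big)\,dz\,dx'+O(\varepsilon).
$$
Here $F_i$ is continuous on $\overline\Omega$, $\int_0^\infty\theta'\,dz=-1$ and $-N\,dx'=\nu\,d\sigma$. The limit as $\varepsilon\to0$ is therefore $\int_{\partial\Omega}T_c^+u\cdot\phi\,d\sigma$. A partition of unity completes the proof. ∎

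If $\Omega$ is exterior and $u$ belongs to $H^{1,t}$ only on bounded parts of $\Omega$, then $T^+u$ is computed in the intersection of $\Omega$ with a large ball. Part (ii), applied in that domain, covers this case too.

**THEOREM 5.4 (density).** *Let $s\in\mathbb R$ and $-\frac12\le t<\frac12$, with $s$ and $t+2$ admissible. Let $A$ be elliptic at every point of $\overline\Omega$, and also at $\infty$ if $\Omega$ is exterior. Then $\mathcal D(\overline\Omega)$ is a dense subspace of $H^{s,t}(\Omega;A)$.*

*Proof.* If $s>t+2$, take $\tau$ with $t<\tau<\min(s-2,\frac12)$. Then $A:H^s\to H^\tau$ is bounded and $\tilde Au=\mathbf 1AU$. So $H^{s,t}(\Omega;A)=H^s(\Omega)$ with equivalent norms, and the claim is clear.

Let $s\le t+2$. By Lemma 3.2 there is $\tau\ge t$ with $|\tau|<\frac12$ and $\tau+2$ admissible. For $\phi\in\mathcal D$ we have $A\phi\in H^\tau$. Thus $\phi|_\Omega\in H^{s,t}(\Omega;A)$ and $\tilde A(\phi|_\Omega)=\mathbf 1A\phi$.

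Let $l$ be a continuous linear functional on $H^{s,t}(\Omega;A)$ that vanishes on $\mathcal D(\overline\Omega)$. We must show that $l=0$. The map $u\mapsto(u,\tilde Au)$ is an isometry into $H^s(\Omega)\times H^t$, so
$$
l(u)=\langle h,U\rangle+\langle G,\tilde Au\rangle
$$
for some $h\in H^{-s}$ and $G\in H^{-t}$. Put $g=\mathbf 1G\in H^{-\tau}$. The vanishing of $l$ on $\mathcal D(\overline\Omega)$ means that $A'g=-h$ in $\mathbb R^n$.

Apply Theorem 4.2 to $A'$, with $p=-\tau$ and $q=2-s$, at each point of the closure of $\Omega$ in $\mathbb R^n\cup\{\infty\}$. Near every other point $g=0$. By Remark 4.3 and (P1),
$$
g\in\widetilde H^{2-s}(\Omega)\subset H^{-t}.
$$
Consequently $\langle h,U\rangle=-\langle g,AU\rangle$ for all $U\in H^s$, and
$$
l(u)=\langle g,\tilde Au-AU\rangle+\langle G-g,\tilde Au\rangle .
$$
Both $\tilde Au-AU\in H^{s-2}$ and $G-g\in H^{-t}$ vanish in $\Omega$. By (2.1), $l(u)=0$. ∎

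The continuity of $T^+$ and Theorems 5.3(i) and 5.4 give the following conclusion.

**COROLLARY 5.5.** *Let $s\in(\frac12,\frac32)$ and $\frac32$ be admissible. If $u_k\in\mathcal D(\overline\Omega)$ and $u_k\to u$ in $H^{s,-1/2}(\Omega;A)$, then $T_c^+u_k\to T^+u$ in $H^{s-3/2}(\partial\Omega)$. If $A$ is elliptic as in Theorem 5.4, such a sequence exists for every $u\in H^{s,-1/2}(\Omega;A)$, and*
$$
T^+:H^{s,-1/2}(\Omega;A)\to H^{s-3/2}(\partial\Omega)
$$
*is the unique continuous extension of $T_c^+$ from $\mathcal D(\overline\Omega)$.*
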